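# Quantum Annealing for Clustering: Worst-Case Guarantees and a Separation from Simulated Annealing

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper proves optimization guarantees for QA-ST, the quantum annealing sampler for clustering of Kurihara, Tanaka and Miyashita. Started from two blocks of replicas, the sampler finds a nearly optimal crossover of two assignments whenever the crossover energy is submodular, however high the barriers between them. Repeated runs give a polynomial-time $(2+\varepsilon)$-approximation on every Potts clustering instance and a constant-factor approximation for DP-means. In contrast, simulated annealing with arbitrary adaptive schedules, restarts and populations can need exponential time with two clusters, and superpolynomial time to reach ratio $n^{1-\delta}$ with many clusters.

## 1 Introduction

Clustering is usually posed as the minimization of an energy over assignments of $n$ data points to $k$ clusters. Simulated annealing (SA) (Kirkpatrick et al., 1983) applies to any such energy, but the schedule for which Geman and Geman (1984) proved convergence is exponentially slow.

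Kurihara, Tanaka and Miyashita (2009), KTM below, derived an alternative from quantum annealing (QA) (Kadowaki and Nishimori, 1998). Their sampler, QA-ST, runs $m$ replicas on a ring and rewards agreement between neighbors. They showed that its stationary distribution approximates the quantum one, and found in experiments that it reaches lower energies than repeated SA. Their explanation was that coupled replicas assemble a good assignment from the good parts of poor ones. They gave no optimization guarantee, and left open whether an advantage over SA can be proved.

Samplers of this type are known to converge under very slow schedules (Morita and Nishimori, 2006) and to mix rapidly for one-dimensional systems at moderate temperature (Crosson and Harrow, 2021). The strongest proved separations from SA that we know are those of Crosson and Harrow (2016) and Bergamaschi (2020). Both concern the "spike", a toy energy that depends only on Hamming weight and has a thin barrier. For continuous problems, Shen et al. (2026) derive escape times that remain exponential in a tunneling action. We know of no earlier worst-case guarantee for such a sampler on an NP-hard problem.

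This paper proves the following.

1. **Crossover (Theorem 4.1).** For an arbitrary energy, one run of QA-ST matches the best crossover of two given assignments, up to an explicit interaction term. The term vanishes for submodular energies, and for parents whose errors lie in separate groups of clusters.
2. **Approximation on all instances (Theorem 4.3).** Repeated runs achieve, in polynomial time,
   - ratio $2+\varepsilon$ for Potts clustering, which is optimal under the Unique Games Conjecture;
   - constant ratios for exemplar clustering and DP-means.
3. **Separation (Theorem 3.1 and Section 5).** SA fails on Potts clustering even with adaptive schedules, restarts and populations. This gives a polynomial versus exponential separation for an energy with only pairwise interactions.

We use the Gibbs updates of KTM's Suzuki–Trotter distribution without change. What we choose is the initial state and the parameters. Half of the ring starts at one assignment and half at another. Each data point then has a *wall*, a place on the ring where its label switches. We show that the walls perform noisy gradient descent on the Lovász extension of the energy (Lovász, 1983). For a submodular energy this extension is convex, so the barriers that stop SA do not stop the walls.

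Several ingredients are known. Fronts that overcome metastability in chains of coupled mean-field models were studied by Hassani et al. (2011) and Caltagirone et al. (2014). Subgradient descent on the Lovász extension is a standard method (Chakrabarty et al., 2017), also for nearly submodular functions (El Halabi and Jegelka, 2020). Koehler and Shin (2025) contrast its landscape with that of the multilinear extension. Optimal crossovers are used as fusion moves (Lempitsky et al., 2010) and as partition crossover (Whitley et al., 2009). Our approximation ratios come from the local search analyses of Boykov et al. (2001) and Charikar and Guha (1999). The new fact is that the single-point updates of QA-ST carry out these global moves in polynomial time.

## 2 Preliminaries

An assignment is a map $\sigma:[n]\to[k]$. We write $\mathbf c$ for the constant assignment with label $c$. The energy is $E(\sigma)$ and its minimum is $E^*$. Let $\Delta>0$ be an upper bound on the change in $E$ when one point changes label.

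Given two *parents* $\xi$ and $\zeta$, let $D=\{i:\xi(i)\ne\zeta(i)\}$. For $A\subseteq D$, the *crossover* $\xi^A$ equals $\zeta$ on $A$ and $\xi$ elsewhere. Put

$$F(A)=E(\xi^A),\qquad \partial_iF(A)=F(A\cup\{i\})-F(A)\quad(i\notin A),$$

$$\omega_{il}=\max_{A\subseteq D\setminus\{i,l\}}\big[\partial_iF(A\cup\{l\})-\partial_iF(A)\big]_+ .$$

The function $F$ is *submodular* exactly when all $\omega_{il}$ vanish. Our benchmark is

$$E^\circ(\xi,\zeta)=\min_{B\subseteq D}\Big\{F(B)+\sum_{i\in B,\ l\in D\setminus B}\omega_{il}\Big\}.\tag{1}$$

Only interactions between $B$ and its complement are charged. Those inside either set may be arbitrary.

Our applications use energies of the form

$$E(\sigma)=\sum_i u_i(\sigma(i))+\sum_{i<l}w_{il}\,\mathbb 1[\sigma(i)\ne\sigma(l)]+\lambda\,|\sigma([n])|,\tag{2}$$

with nonnegative integer coefficients. Two cases are of interest.

- **Potts clustering** has $\lambda=0$. It covers MAP assignment in a mixture with given components and a Potts prior, and graph clustering with seeds. It is NP-hard for $k\ge3$.
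- **Exemplar clustering** has $w=0$. The labels are the data points themselves, and $u_i(c)$ is $d(i,c)$ or $d(i,c)^2$ for a metric $d$.

## 3 Simulated Annealing for Clustering

As in KTM, an *SA sweep* at inverse temperature $\beta$ visits $i=1,\dots,n$ and redraws $\sigma(i)$ with probability proportional to $e^{-\beta E(\sigma)}$.

We allow SA considerable freedom. An *SA scheme* keeps a pool of assignments, which initially holds the $k$ constant ones. In each step it chooses a member of the pool and a value $\beta\ge0$, applies one sweep to a copy of that member, and adds the result to the pool. The choices may depend on the instance and the entire history. A sweep at $\beta=0$ produces a uniformly random assignment. The definition therefore includes all cooling and reheating schedules, random restarts, exchange Monte Carlo and population annealing.

**Theorem 3.1.** *Let $R\ge1$ be an integer. For each of the following cases there is a Potts instance, with coefficients at most $2N$, on which any SA scheme with $S$ sweeps visits an assignment of energy at most $RE^*$ with probability at most $p$.*

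*(a) $k=2$, $N\ge120R$, $n=2N(10R+1)$, and $p=SN\exp(-N/(7200R^2))$.*

*(b) $k=256R+2$, $N$ a multiple of $8R$, $n=4N$, and $p=S\exp(-N/(48R))$.*

Assignments visited in the middle of a sweep count as well. The proof is in Appendix C. Related lower bounds are known for tempering on the mean-field Potts model (Bhatnagar and Randall, 2015) and for SA on independent sets (Chen et al., 2023).

## 4 Quantum Annealing for Clustering

### 4.1 The Sampler and the Crossover Theorem

The Suzuki–Trotter distribution of KTM on $m$ replicas, with $\sigma_{m+1}=\sigma_1$, is

$$p_{\text{QA-ST}}(\sigma_1,\dots,\sigma_m)\propto\prod_{j=1}^m\exp\Big(-bE(\sigma_j)+J\sum_{i=1}^n\mathbb 1[\sigma_j(i)=\sigma_{j+1}(i)]\Big),$$

$$b=\frac\beta m,\qquad J=\log\Big(1+\frac k{e^{kb\Gamma}-1}\Big).$$

Here $\Gamma$ is the strength of the quantum effect, and $J=f(\beta,\Gamma)/n$ in their notation. A *QA-ST sweep* loops over $j=1,\dots,m$ and, inside that, over $i=1,\dots,n$. It sets $\sigma_j(i)=c$ with probability proportional to

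$$\exp\Big(-bE(\sigma_j^{\,i\to c})+J\,\mathbb 1[c=\sigma_{j-1}(i)]+J\,\mathbb 1[c=\sigma_{j+1}(i)]\Big),\tag{3}$$

where $\sigma_j^{\,i\to c}$ is $\sigma_j$ with point $i$ relabeled $c$. This is the sweep of KTM's Algorithm 2, with their exact similarity in place of its "purity" approximation.

> **Algorithm 1 (two-block run).** Input: parents $\xi,\zeta$ and accuracy $0<\varepsilon\le\Delta$.
>
> 1. Put $\Lambda=\Delta/\varepsilon$ and
> $$a=\frac1{200n^2\Lambda},\quad T=\Big\lceil\Big(\frac{10n\Lambda}a\Big)^2\Big\rceil,\quad M=\lceil4aT\rceil,\quad m=4M+4,\quad\beta=\frac{am}\Delta .$$
> 2. Set $\sigma_j=\zeta$ for $m/4<j\le3m/4$, and $\sigma_j=\xi$ otherwise.
> 3. Perform $T$ QA-ST sweeps, with any schedule satisfying $0<\Gamma\le1/(100knT\beta)$.
> 4. Return the replica of lowest energy seen at the start or at the end of any sweep.

**Theorem 4.1.** *For every energy and every pair of parents, Algorithm 1 returns, with probability at least $3/4$, an assignment of energy at most*

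$$E^\circ(\xi,\zeta)+\varepsilon .$$

*It uses $m=O(n^4\Lambda^3)$ replicas and $O(n^{11}\Lambda^7)$ single-point updates.*

Appendix A gives the proof. To see why barriers play no role, note that the replicas between the two blocks form a chain of crossovers from $\xi$ to $\zeta$. The wall of point $i$ is pushed by the energy change that $i$ causes at its place in this chain. Summed over all walls, these changes telescope to $E(\zeta)-E(\xi)$, whatever the energies in between. The proof applies the same cancellation to the walls of an optimal set $B$ in (1). It must also control collisions between walls, at which the cancellation fails.

### 4.2 Submodular and Cluster-Additive Energies

**Corollary 4.2.** *Each of the following holds with probability at least $3/4$.*

*(a) If $F$ is submodular, Algorithm 1 comes within $\varepsilon$ of the best of all $2^{|D|}$ crossovers. In particular, let $k=2$ and let $E$ be a submodular function of the second cluster, as every Potts energy is. Then one run from $\mathbf 1$ and $\mathbf 2$ reaches $E^*+\varepsilon$. If $E$ is integer-valued and $\varepsilon<1$, the output is a global optimum.*

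*(b) Let $E(\sigma)=\sum_c\phi_c(\sigma^{-1}(c))$ for arbitrary set functions $\phi_c$. Suppose the points split into $r$ groups such that each label, in the two parents together, occurs in at most one group. Then Algorithm 1 comes within $\varepsilon$ of the best of the $2^r$ assignments obtained by choosing a parent for each group.*

*Proof.* In (a), all $\omega_{il}$ vanish. With parents $\mathbf 1$ and $\mathbf 2$, every assignment is a crossover. In (b), $F$ is a sum of functions that each depend on one group, so $\omega_{il}=0$ for points in different groups. In (1), take $B$ to be the part of $D$ lying in the groups for which $\zeta$ is chosen. ∎

Part (b) covers $k$-means and collapsed Gaussian mixtures. It makes precise KTM's suggestion that QA-ST combines local optima which are wrong in different places.

### 4.3 Repeated Runs for Many Clusters

For $k>2$ we repeatedly cross the current assignment with the constant ones. These crossovers are the expansion moves of Boykov et al. (2001). Capping the coefficients keeps the running time polynomial for arbitrary weights.

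> **Algorithm 2 (repeated runs).** Input: an energy (2) and $0<\varepsilon\le1$. Put $\eta=\varepsilon/(140k)$ and $\sigma=\mathbf 1$. While $U:=E(\sigma)>0$:
>
> 1. Let $E_U$ be (2) with every coefficient capped at $U$.
> 2. For each label $c$, run Algorithm 1 on $E_U$ with parents $\sigma,\mathbf c$ and accuracy $\eta U$. Repeat each run $\lceil\log_4(4kI)\rceil$ times, where $I=1+\eta^{-1}\ln E(\mathbf 1)$.
> 3. If the best output $\sigma'$ has $E_U(\sigma')\le(1-\eta)U$, set $\sigma=\sigma'$. Otherwise stop.

**Theorem 4.3.** *Algorithm 2 runs in time polynomial in $n$, $k$, $1/\varepsilon$ and the bit length of the coefficients. With probability at least $3/4$ it ends with $E(\sigma)\le(\rho+\varepsilon)E^*$, where*

- *$\rho=2$ for Potts clustering;*
- *$\rho=3$ for exemplar clustering with distances;*
- *$\rho=9$ for exemplar clustering with squared distances.*

The proof is in Appendix B. Under the Unique Games Conjecture, no polynomial-time algorithm achieves a constant below 2 for Potts clustering with unrestricted $k$ (Kleinberg and Tardos, 2002; Manokaran et al., 2008).

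The last case also gives a guarantee with free centroids. The DP-means objective (Kulis and Jordan, 2012) is the $k$-means cost plus $\lambda$ times the number of clusters. Replacing exemplars by centroids never raises the cost. Conversely, a uniformly random member of a cluster, used as its center, has expected cost exactly twice that of the centroid. So on data with integer coordinates, Algorithm 2 is an $(18+2\varepsilon)$-approximation for DP-means.

## 5 Comparison of QA-ST and SA

Take $R=1$ in Theorem 3.1(a), where $\Delta=O(n)$. Then take $R=\lceil n^{1-\delta}\rceil$ in Theorem 3.1(b), for a fixed $0<\delta<1$. Together with Section 4, this gives the following comparison at constant success probability.

| Problem | QA-ST, on every instance | Any SA scheme, on some instances |
|---|---|---|
| Potts, $k=2$, polynomially bounded coefficients | exact optimum in one polynomial-time run | $e^{\Omega(n)}$ sweeps to reach the optimum |
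| Potts, general $k$ | ratio $2+\varepsilon$ in polynomial time | $e^{\Omega(n^\delta)}$ sweeps to reach ratio $n^{1-\delta}$ |

The two methods have the same kinds of starting points. An SA scheme may restart from any constant assignment or any of its earlier results, just as Algorithm 2 does. Both change one label at a time. The advantage therefore comes from the coupling between replicas.

Unlike the spike, these energies have only pairwise interactions. The upper bounds need no symmetry and no assumption on the width of a barrier.

## 6 Discussion & Conclusion

We have shown that QA-ST computes crossovers regardless of barriers. As a result, it has worst-case guarantees on standard clustering problems, and on Potts clustering it is provably stronger than SA.

The results have limits. The two-block start is essential to the proof, whereas the spike results follow an equilibrium annealing path. We prove nothing about a uniformly random start or about physical quantum annealers. Our regime has many replicas, small $\beta/m$ and the exact similarity, so it differs from that of KTM's experiments. The polynomials are large, and graph-cut methods reach the same ratios much faster. We report no experiments.

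Two questions remain open. One is whether a single run can achieve ratio $2+\varepsilon$ for general $k$. The other is whether QA-ST has a constant ratio for $k$-means with exactly $k$ centroids.

## A The Details of the Crossover Theorem

Throughout, $b\Delta=a\le1/200$. Call an update a *defect* if it draws a label that neither neighboring replica gives to that point. The *restricted sampler* draws from (3) conditioned on having no defect. If the neighbors agree, it copies their label. Otherwise it chooses between their two labels, and the factor $e^J$ cancels.

We first analyze the restricted sampler on a line of replicas $j\in\mathbb Z$, started at $\zeta$ for $j\le0$ and at $\xi$ for $j>0$. We return to the ring at the end.

**Walls.** Points outside $D$ never change. Between sweeps, each $i\in D$ has a wall $x_i\in\mathbb Z$, initially $0$, such that replica $j$ gives it the label $\zeta(i)$ exactly when $j\le x_i$. Replica $j$ is thus the crossover with

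$$A_j=\{i:x_i\ge j\}.$$

To see that this form persists, follow point $i$ through a sweep. Nothing changes at replicas below $x_i$. At replica $x_i$ the neighbors disagree, and we call such an update a *trial*. If a trial draws $\zeta(i)$, there is another trial at the next replica. If it draws $\xi(i)$, all later replicas keep $\xi(i)$.

Equivalently, keep a counter $y_i$ that equals $x_i$ at the start of the sweep. Point $i$ has a trial at replica $j$ when $y_i=j$. The counter then goes up by one if $\zeta(i)$ is drawn, and down by one otherwise. Its value at the end of the sweep is the new wall.

At a trial, let $A$ be the set of other points of $D$ that currently have their $\zeta$-label in that replica. The step of $y_i$ has conditional mean

$$-\tanh\big(b\,\partial_iF(A)/2\big)\in[-a/2,\,a/2].\tag{4}$$

Each trial is therefore followed by another with probability within $a/4$ of $1/2$.

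Let $\nu_i$ be the number of trials of $i$ in a sweep. The wall moves by $\nu_i-2$. Comparison with geometric variables gives, conditionally on the past,

$$|\mathbb E\nu_i-2|\le1.1a,\qquad\mathbb E(\nu_i-2)^2\le3.\tag{5}$$

The second bound follows from $\mathbb E(\nu_i-2)^2\le q+q^2(1+q)/(1-q)^2$ with $q=0.51$. Likewise, at any moment of a sweep, the expected number of remaining trials of $i$ is at most $2.5$.

Order $D$ by decreasing $x_i$, breaking ties by index. Let $P_i$ be the set of predecessors of $i$, and put $g_i(x)=\partial_iF(P_i)$. Fix a set $B$ attaining the minimum in (1), and write $E^\circ=E^\circ(\xi,\zeta)$.

**Lemma A.1.** *Let $\psi:\mathbb Z\to[0,1]$ be nondecreasing. If $F(A_j)\ge E^\circ+\varepsilon$ for all $j\in\mathbb Z$, then*

$$\sum_{i\in D}g_i(x)\big(\psi(x_i)-\mathbb 1[i\in B]\big)\ge\varepsilon .$$

*Proof.* For $u\in(0,1)$, the set $\{i:\psi(x_i)>u\}$ is one of the $A_j$. It is an initial segment of the order, so the sum of $g_i$ over it telescopes to $F(A_j)-F(\emptyset)$. Integrating over $u$ gives

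$$\sum_ig_i\psi(x_i)\ge E^\circ+\varepsilon-F(\emptyset).$$

For $i\in B$, adding the elements of $P_i\setminus B$ one at a time gives

$$g_i\le\partial_iF(P_i\cap B)+\sum_{l\in D\setminus B}\omega_{il}.$$

The terms $\partial_iF(P_i\cap B)$ telescope over $i\in B$ to $F(B)-F(\emptyset)$. Hence $\sum_{i\in B}g_i\le E^\circ-F(\emptyset)$. Subtracting proves the lemma. ∎

Let $x(t)$ be the walls after $t$ sweeps, and let $\mathcal F_t$ be the history up to then. Define the error in the drift by

$$e_i(t)=\mathbb E\big[x_i(t+1)-x_i(t)\mid\mathcal F_t\big]+b\,g_i(x(t)).$$

**Lemma A.2.** *For each $i\in D$,*

$$\sum_{t<T}\mathbb E|e_i(t)|\le7an\sqrt T+16a^2nT .$$

*Proof.* A *meeting* of $i$ and $l$ is a trial of either point just before which $y_i=y_l$.

*Step 1: before a meeting, the drift is given by $g_i$.* Consider a trial of $i$ at replica $j$. Suppose that no meeting involving $i$ has occurred in this sweep, up to and including this trial. Point $i$ has trials at replicas $x_i,\dots,j$. No other point has a trial at any of these replicas, since the earlier of two trials at one replica is a meeting. So each other $l\in D$ falls into one of two cases:

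- $x_l>j$. Then $l\in P_i$, and $l$ has label $\zeta(l)$ in replica $j$.
- All trials of $l$ in this sweep lie below $x_i$. Then $l\notin P_i$, and $l$ has label $\xi(l)$ in replica $j$.

Thus $A=P_i$ in (4).

Let $Q_i(t)$ count the trials of $i$ in sweep $t+1$ that occur at or after its first meeting in that sweep. At each of these, (4) differs from $-\tanh(bg_i/2)$ by at most $a$. Sum (4) over the trials, and use (5) together with $|2\tanh(v/2)-v|\le|v|^3/12$. This gives

$$|e_i(t)|\le\big|\tanh(bg_i/2)\,\mathbb E[\nu_i\mid\mathcal F_t]-bg_i\big|+a\,\mathbb E[Q_i(t)\mid\mathcal F_t]\le a^2+a\,\mathbb E[Q_i(t)\mid\mathcal F_t].\tag{6}$$

*Step 2: meetings are rare.* During the first $T$ sweeps, let $K$ count the trials of $i$ or $l$, and let $L_{il}$ count their meetings. We have $\mathbb EK\le5T$.

The difference $Z=y_i-y_l$ starts at $0$. It changes by $\pm1$ at each of these trials, with conditional mean at most $a/2$ in absolute value. At a meeting, $|Z|$ increases by one. At any other trial, the conditional mean of its increment is at least $-a/2$. Therefore the final value satisfies

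$$\mathbb E|Z|\ge\mathbb EL_{il}-\tfrac a2\,\mathbb EK .$$

Splitting $Z$ into a martingale and its compensator gives

$$\mathbb E|Z|\le\sqrt{\mathbb EK}+\tfrac a2\,\mathbb EK .$$

Optional stopping applies in both cases, since the increments are bounded and $\mathbb EK<\infty$. Hence $\mathbb EL_{il}\le\sqrt{5T}+5aT$.

*Step 3.* From the first meeting of $i$ in a sweep, fewer than three trials of $i$ remain in expectation. So

$$\sum_{t<T}\mathbb EQ_i(t)\le3\sum_{l\ne i}\mathbb EL_{il}\le3n\big(\sqrt{5T}+5aT\big).$$

Substituting this into (6) proves the lemma. ∎

**Lemma A.3.** *Let $\theta$ be the first $t\ge0$ such that, after $t$ sweeps, some replica on the line has energy at most $E^\circ+\varepsilon$. Then $\Pr(\theta\ge T)\le0.19$.*

*Proof.* Put $W=\sqrt T$ and

$$\chi(v)=\begin{cases}0,&v\le-W,\\(v+W)^2/(4W),&|v|\le W,\\v,&v\ge W.\end{cases}$$

Then $\chi(v)\ge\max(0,v)$. Its derivative $\psi=\chi'$ is nondecreasing, takes values in $[0,1]$, and is $1/(2W)$-Lipschitz. The potential

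$$\Phi(x)=\sum_{i\in D}\chi(x_i)-\sum_{i\in B}x_i$$

is nonnegative, and $\Phi(0)\le nW/4$. Its partial derivatives are $\psi(x_i)-\mathbb 1[i\in B]\in[-1,1]$.

On the event $t<\theta$, Taylor's inequality, (5) and Lemma A.1 give

$$\mathbb E\big[\Phi(x(t+1))-\Phi(x(t))\mid\mathcal F_t\big]\le-b\varepsilon+\sum_i|e_i(t)|+\frac{3n}{4W}.$$

Sum over $t<\min(\theta,T)$, and use $\Phi\ge0$ and Lemma A.2:

$$b\varepsilon\,\mathbb E\min(\theta,T)\le n\sqrt T+7an^2\sqrt T+16a^2n^2T .$$

Since $b\varepsilon=a/\Lambda$, the parameters of Algorithm 1 give

$$\Pr(\theta\ge T)\le\Lambda\Big(\frac n{a\sqrt T}+\frac{7n^2}{\sqrt T}+16an^2\Big)\le0.1+0.01+0.08 .\qquad∎$$

**Lemma A.4.** *The probability that some counter reaches $\pm M$ within $T$ sweeps is at most $0.005$.*

*Proof.* Stop $y_i$ when it reaches $\pm M$ or when sweep $T$ ends. It makes one downward step per sweep, so it has made at most $2T+M\le3T$ steps. By (4), its compensator stays within $1.5aT$ of zero. To reach $\pm M$, its martingale part must therefore reach $2.5aT$ in absolute value. Kolmogorov's inequality bounds the probability of this by

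$$\frac{3T}{(2.5aT)^2}=\frac{0.48}{a^2T}.$$

Sum over $i$ and use $a^2T\ge100n^2$. ∎

**Proof of Theorem 4.1.** The ring has two interfaces, at $m/4$ and $3m/4$. The windows of radius $M$ around them are disjoint and lie in $\{1,\dots,m\}$. Until some counter reaches $\pm M$, the restricted sampler on the ring consists of two independent line processes, one with the parents exchanged.

By Lemma A.4, no counter does so, except with probability $0.01$. In that case every replica of the line process at $3m/4$ also occurs on the ring. By Lemma A.3, one of them has energy at most $E^\circ+\varepsilon$ within $T$ sweeps, except with a further probability $0.19$.

It remains to bound the defects. In (3), a label absent from both neighbors has at most $e^{a-J}$ times the weight of a neighbor's label. With $z=kb\Gamma\le1/2$ we have $e^{-J}\le(e^z-1)/k$. An update is thus a defect with probability at most

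$$e^a(e^z-1)\le2z .$$

There are $mnT$ updates, and $mnT\cdot2z=2knT\beta\Gamma$. So the true and restricted samplers can be coupled to agree except with probability $0.02$.

The three failure probabilities sum to less than $1/4$. Finally, $T=O(n^6\Lambda^4)$ and $m=O(aT)=O(n^4\Lambda^3)$, which gives the number of updates. ∎

## B The Details of the Approximation Guarantees

To *expand* $c$ on a set of points means to give them all the label $c$. The first lemma is standard (Boykov et al., 2001; Delong et al., 2012).

**Lemma B.1.** *For an energy (2) and parents $\sigma,\mathbf c$, the function $F$ is submodular.*

*Proof.* The unary terms are additive, as are pair terms with only one end in $D$. A pair term with both ends in $D$ is at most $w_{il}$ if neither end switches, equals $w_{il}$ if one does, and is $0$ if both do. It is therefore submodular.

A label $c'\ne c$ used by $\sigma$ contributes $\lambda(1-\mathbb 1[A\supseteq\sigma^{-1}(c')])$. The label $c$ contributes $\lambda$ or $\lambda\mathbb 1[A\ne\emptyset]$. These are submodular too. ∎

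The next lemma follows the arguments of Boykov et al. (2001) and Charikar and Guha (1999).

**Lemma B.2.** *Let $G\ge0$ be the largest decrease of $E(\sigma)$ obtainable by one expansion. In the three cases of Theorem 4.3,*

$$E(\sigma)\le\rho E^*+7kG .$$

*Proof.* Let $\sigma^*$ be optimal. We add up the energy changes of at most $k$ expansions, each applied to $\sigma$. Any such sum is at least $-kG$.

*Potts clustering.* Expand each $c$ on its optimal cluster. The unary changes sum to the unary cost of $\sigma^*$ minus that of $\sigma$. Let $\gamma_{il}$ be the cost of the pair $i,l$ under $\sigma$. A pair inside an optimal cluster contributes $-\gamma_{il}$. A pair cut by $\sigma^*$ contributes at most $2(w_{il}-\gamma_{il})\le2w_{il}-\gamma_{il}$. Hence $E(\sigma)\le2E^*+kG$.

*Exemplar clustering.* Write $E(\sigma)=O+C$ and $E^*=O^*+C^*$, where $O$ and $O^*$ are the label costs. Expanding each label of $\sigma^*$ on its optimal cluster gives

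$$C\le E^*+kG .\tag{7}$$

For each label $c'$ of $\sigma$, let $\pi(c')$ be a nearest label of $\sigma^*$, taking $c'$ itself if possible. Expand each label $c$ of $\sigma^*$ on $\{i:\pi(\sigma(i))=c\}$. This changes the number of labels by at most $1-|\pi^{-1}(c)|$. Summing,

$$O\le O^*+\sum_i\big[u_i(\pi(\sigma(i)))-u_i(\sigma(i))\big]+kG .$$

Put $s=d(i,\sigma(i))$ and $o=d(i,\sigma^*(i))$. The triangle inequality gives $d(i,\pi(\sigma(i)))\le2s+o$.

- With distances, the bracket is at most $s+o$. So $E(\sigma)\le E^*+2C+kG$.
- With squared distances, the bracket is at most $(2s+o)^2-s^2\le5s^2+3o^2$. So $E(\sigma)\le3E^*+6C+kG$.

Substituting (7) finishes both cases. ∎

**Proof of Theorem 4.3.** We have $E_U\le E$ and $E_U(\sigma)=U$. An assignment with $E_U(\sigma')<U$ pays no capped coefficient, so $E(\sigma')=E_U(\sigma')$. Every accepted move thus reduces the integer $E(\sigma)$ by a factor of at least $1-\eta$, and there are at most $I$ rounds.

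For $E_U$ we may take $\Delta=(n+1)U$, so $\Lambda=(n+1)/\eta$. This proves the time bound.

By Lemma B.1, Theorem 4.1 and a union bound, the following holds with probability at least $3/4$. In every round and for every label, some run comes within $\eta U$ of the best expansion for $E_U$. If the algorithm stops with $U>0$, then

$$(1-\eta)U<E_U(\sigma')\le U-G+\eta U,$$

so $G<2\eta U$. Lemma B.2 gives $U\le\rho E^*+\varepsilon U/10$. Since $\rho\le9$ and $\varepsilon\le1$, this implies $U\le(\rho+\varepsilon)E^*$. ∎

## C The Details of the Lower Bound for SA

Each instance consists of two disconnected copies of a gadget. We define what it means for a copy to be *trapped*, and verify three facts.

1. Every constant assignment has a trapped copy.
2. A sweep at any $\beta$ keeps a trapped copy trapped, except with probability $p/S$.
3. Outside that exceptional event, the copy has energy greater than $RE^*$ throughout the sweep.

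Theorem 3.1 then follows by induction over the pool and a union bound over the $S$ sweeps.

**Proof of Theorem 3.1(a).** Write the labels as $s_i=\pm1$ and put $r=10R$. The gadget has $N$ groups, listed consecutively. Each group consists of one *core* point followed by $r$ *outer* points. The coefficients are as follows, and all others are zero.

- Each pair of core points has weight $r-1$.
- Each pair of a core point and an outer point has weight $1$.
- A core point pays $2N$ for the label $+1$.
- An outer point pays $N$ for the label $-1$.

The second copy has the two labels exchanged. The all-plus state of the gadget costs $2N^2$, so $E^*\le4N^2$.

Let $C$ and $P$ be the sums of $s_i$ over core and outer points. Let $v_g\in[-2r,2r]$ be $r$ times the core label of group $g$ plus the sum of its outer labels. Put

$$V=\sum_gv_g=rC+P .$$

Call the gadget trapped if every sum of consecutive $v_g$ is at most $N/3$. The all-minus state is trapped, which proves fact 1.

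An updated label has mean $\tanh(\beta H/2)$, where $H$ is the energy with label $-1$ minus the energy with label $+1$. Take $C$, $P$ and $V$ just before group $g$ is updated. Its core point has

$$H\le H_1:=(r-1)(C+1)+P-2N .$$

Whatever the core point does, each of its outer points has

$$H\le H_2:=C+2+N .$$

Now $H_1+H_2=V+r+1-N$, which is at most $0$ when $V\le2N/3$. Since $\tanh$ is odd and increasing, the new value of $v_g$ then has conditional mean at most

$$r\tanh(\beta H_1/2)+r\tanh(\beta H_2/2)\le0\qquad\text{for every }\beta\ge0 .$$

Start a sweep from a trapped state, and stop when some sum of consecutive new values exceeds $N/3$. Before that, at the start of each group, $V$ is a sum of new values plus a sum of old ones, so $V\le2N/3$. The stopped sums of new values, from any fixed first group, are therefore supermartingales with increments bounded by $2r$. The maximal Azuma inequality and a union bound over the first group bound the probability of stopping by

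$$N\exp\big(-N/(72r^2)\big).$$

This proves fact 2.

If no stop occurs, then $V\le2N/3+4r\le N$ throughout the sweep. Let $x$ and $z$ be the fractions of core and outer points with label $+1$. Since $V=2rN(x+z-1)$, we get $x+z\le3/2$, and so $xz\le9/16$. Count only the pairs of a minus core point with a plus outer point, and the unary costs of outer points. The energy is at least

$$rN^2\big[(1-x)z+(1-z)\big]=rN^2(1-xz)\ge\tfrac7{16}rN^2>4RN^2 .$$

This proves fact 3. ∎

**Proof of Theorem 3.1(b).** Put $h=N/(8R)$ and $q=128R$. The labels are $\alpha$, $\alpha'$, and two disjoint sets $L_1,L_2$ of $q$ labels each.

The gadget is a complete bipartite graph with unit weights and $N$ points on each side. A point on side $s\in\{1,2\}$ pays $0$ for a label in $L_s$, pays $h$ for $\alpha$, and pays $N$ for any other label. The second copy has $\alpha$ and $\alpha'$ exchanged. Thus $E^*\le4Nh=N^2/(2R)$.

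Call the gadget trapped if at most $h/2$ of its points have label $\alpha$. Fact 1 is immediate.

Suppose at most $h$ points have label $\alpha$. For a point on side $s$, the label $\alpha$ then costs at least $h+(N-h)=N$, edges included. Each label in $L_s$ costs at most $N$. So at every $\beta$, an update draws $\alpha$ with probability at most $1/q$.

In a sweep from a trapped state, this bound holds until $\alpha$ has been drawn more than $h/2$ times. Compare with a binomial variable with $2N$ trials and mean $2N/q=h/8$. By Chernoff's bound, that happens with probability at most

$$(e/4)^{h/2}\le e^{-h/6}=e^{-N/(48R)} .$$

This proves fact 2.

Otherwise at most $h$ points have label $\alpha$ at any moment. So at least $(N-h)^2$ edges have no end labeled $\alpha$. Each such edge is either cut, or its ends share a label for which one of them pays $N$. Each of these payments is shared by at most $N$ edges. The energy is therefore at least

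$$(N-h)^2>N^2/2\ge RE^* .$$

This proves fact 3. ∎
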